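# A short proof of the Godsil–Zhang theorem on Cayley graphs with eigenvalues in $\mathbb Z\sqrt\Delta$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godsil and Zhang characterized the oriented and signed Cayley graphs of abelian groups whose eigenvalues are all integer multiples of $\sqrt\Delta$, and extended the result to normal Cayley graphs of arbitrary finite groups. We give one short proof of both theorems. The main step compares the traces of two commuting matrices on their joint eigenspaces. The proof uses no association schemes, irreducible characters, Fourier inversion, or classification of the quadratic subfields of a cyclotomic field.

## 1. The theorem

Let $G$ be a finite group of exponent $n$, written multiplicatively. For a positive integer $N$, put $U_N=(\mathbb Z/N\mathbb Z)^\times$ and $\zeta_N=e^{2\pi i/N}$. For $k$ coprime to $n$, the map $g\mapsto g^k$ is a bijection of $G$. We write $C^k$ for the image of a subset $C$.

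Let $A_g$ be the permutation matrix, indexed by $G$, whose $(x,y)$ entry is $1$ when $y=xg$. These matrices are linearly independent, $A_gA_h=A_{gh}$, and $A_g^T=A_{g^{-1}}$. For a class function $f$ on $G$, that is, a function constant on conjugacy classes, put
$$M_f=\sum_{g\in G}f(g)A_g .$$

A *connection pair* consists of disjoint sets $C_1,C_2\subseteq G\setminus\{1\}$, each closed under conjugation. (Closure is automatic if $G$ is abelian.) Its matrix is $M_f$, where $f$ is $1$ on $C_1$, $-1$ on $C_2$, and $0$ elsewhere.

For an odd prime $p$, put $p^*=(-1)^{(p-1)/2}p$. Every square-free integer $\Delta$ is uniquely a product of distinct numbers from the list $-1,\,2,\,3^*,\,5^*,\,7^*,\dots$, which we call its *factors*. Each factor $d$ has a modulus $q_d$ and a homomorphism $\varepsilon_d:U_{q_d}\to\{\pm1\}$:

| $d$ | $q_d$ | $\varepsilon_d(k)=1$ if and only if |
|---|---|---|
| $-1$ | $4$ | $k\equiv1\pmod 4$ |
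| $2$ | $8$ | $k\equiv\pm1\pmod 8$ |
| $p^*$ | $p$ | $k$ is a square modulo $p$ |

Put $\varepsilon(k)=\prod_d\varepsilon_d(k)$, the product being over the factors of $\Delta$. Call $\Delta$ *admissible* if $q_d\mid n$ for each of its factors $d$. In that case put
$$H=\{k\in U_n:\varepsilon(k)=1\},$$
and write $g\sim_\Delta h$ if $g$ is conjugate to $h^k$ for some $k\in H$.

The admissible integers are exactly those listed in [3, Theorem 8.1], and $H$ is the group $H_\Delta$ defined there. The exponents $w,w_0,\dots,w_r$ in that theorem record which factors occur.

**Theorem** (Godsil and Zhang [3, Theorems 8.1 and 9.2]). *Let $\Delta$ be a square-free integer. In (a)–(c), assume that $\Delta$ is admissible, and let $M$ be the matrix of a connection pair $(C_1,C_2)$.*

**(a)** *All eigenvalues of $M$ lie in $\mathbb Q(\sqrt\Delta)$ if and only if $C_1$ and $C_2$ are unions of $\sim_\Delta$-classes.*

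**(b)** *All eigenvalues of $M$ lie in $\mathbb Z\sqrt\Delta$ if and only if one of the following holds:*

- *$\Delta=1$, and $C_1$ and $C_2$ are unions of $\sim_1$-classes;*
- *$\Delta\ne1$, $C_1$ is a union of $\sim_\Delta$-classes, and $C_2=C_1^k$ for some (equivalently, every) $k\in U_n\setminus H$.*

**(c)** *Suppose the conditions in (b) hold. If $\Delta<0$, then $C_2=C_1^{-1}$, so $M$ is the skew adjacency matrix of an oriented Cayley graph. If $\Delta>0$, then $C_1$ and $C_2$ are inverse-closed, so $M$ is the adjacency matrix of a signed Cayley graph.*

**(d)** *If $G$ is abelian and $\Delta\neq1$ is admissible, then the matrix of some connection pair has all its eigenvalues in $\mathbb Z\sqrt\Delta$, not all zero.*

**(e)** *If $\Delta$ is not admissible and $f:G\to\mathbb Q$ is a class function, then $M_f$ has no eigenvalue in $\mathbb Q(\sqrt\Delta)\setminus\mathbb Q$.*

Parts (d) and (e) are the existence assertion of [3]. That assertion must be read as excluding rational spectra when $\Delta\ne1$, since the eigenvalues of the complete graph lie in every field $\mathbb Q(\sqrt\Delta)$. The value $\Delta=1$ is always admissible, and the complete graph realizes it.

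## 2. Earlier work and what is new

Bridges and Mena [1] proved the abelian case with $\Delta=1$. Godsil and Spiga [2] proved (a) when $C_2=\emptyset$, for every subfield of $\mathbb Q(\zeta_n)$. Poddar [8, Proposition 3.3] gave a direct proof of the corresponding criterion for symmetric rational class functions. Kadyan and Bhattacharjya [7] treated integral Hermitian spectra, which for oriented graphs is the case $\Delta=-1$. Huang, Lu and Mönius [4] determined the splitting fields of mixed abelian Cayley graphs.

The only complete proof of the theorem that I know is the one in [3]. The recent treatments of special cases by Song [10] and by Jiang, Liu and Wang [6, Proposition 3.2] invoke it.

One could shorten [3] by inserting a sign into the character argument of [8] and quoting the conductor theorem for quadratic fields, as [10] does. Besides the conductor theorem, that route needs the formula for the eigenvalues in terms of irreducible characters and the invertibility of the character table. The proof below needs none of the three.

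**What is new is the proof.** Its main observation is that irreducible representations are unnecessary: the joint eigenspaces of just two matrices suffice. Both directions of (a) and (b), for all finite groups, then reduce to a matrix identity $M'=\pm M$. The steps compare with [3] as follows.

| Step | In [3] | Here |
|---|---|---|
| Galois action on eigenvalues | Bose–Mesner automorphisms, Krein fields, subschemes (§§2–5), irreducible characters (§9) | Two traces (Lemma 1) |
| Galois action on $\sqrt\Delta$ | Exact evaluation of sums with composite modulus (§7) | A product of signs (Lemma 2) |
| Passing from $\mathbb Q(\sqrt\Delta)$ to $\mathbb Z\sqrt\Delta$ | Separate spectra for $C_1$ and $C_2$, then an analysis of orbits (§8) | Lemma 1 with $s=-1$ |
| Excluding inadmissible $\Delta$ | Enumeration of quadratic subfields (§6) | One choice of $k$ |

The proof also gives the criterion for arbitrary integer weights; see $(*)$ below.

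Two ingredients are classical, and we reprove them. One is the effect of a Galois automorphism on the trace of a matrix of finite order, which is used in [2, 3, 8] (see also [9, Chapters 12–13]). The other is Gauss's formula for the square of a quadratic Gauss sum [5, Chapter 6].

We assume only the following textbook facts, all of which also underlie [3].

1. Commuting normal matrices are simultaneously diagonalizable.
2. The automorphisms of $\mathbb Q(\zeta_N)$ are the maps $\sigma_k:\zeta_N\mapsto\zeta_N^k$ for $k\in U_N$. An element lies in a subfield $F$ if and only if it is fixed by every $\sigma_k$ that fixes $F$ pointwise.
3. The Chinese remainder theorem, the multiplicativity of the Legendre symbol, and the identities $\sum_{c \bmod p}\left(\frac cp\right)=0$ and $\left(\frac{-1}p\right)=(-1)^{(p-1)/2}$.

## 3. Two lemmas

**Lemma 1.** *Let $f:G\to\mathbb Q$ be a class function, and let $N$ be a multiple of $n$. The eigenvalues of $M=M_f$ lie in $\mathbb Q(\zeta_N)$. For each $k\in U_N$ and $s\in\{\pm1\}$,*
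$$\sigma_k(\lambda)=s\lambda\ \text{ for every eigenvalue }\lambda\text{ of }M
\quad\Longleftrightarrow\quad
f(g^k)=sf(g)\ \text{ for every }g\in G.$$

*Proof.* Put $M'=\sum_g f(g)A_{g^k}$. Since $f$ is a class function, conjugation by any $A_h$ only permutes the terms of the sums defining $M$ and $M'$. So these real matrices commute with every $A_h$, and hence with each other and with their own transposes. Therefore $\mathbb C^G$ is the direct sum of the nonzero joint eigenspaces
$$V=\ker(M-\lambda I)\cap\ker(M'-\mu I),$$
and every $A_g$ preserves each $V$.

Fix $V$, and let $t(g)$ be the trace of $A_g$ on $V$. Taking the traces of $M$ and $M'$ on $V$ gives
$$\lambda\dim V=\sum_g f(g)\,t(g),\qquad \mu\dim V=\sum_g f(g)\,t(g^k).$$
The eigenvalues of $A_g$ on $V$ are $N$-th roots of unity. Their sum is $t(g)$ and the sum of their $k$-th powers is $t(g^k)$, so $t(g^k)=\sigma_k(t(g))$. Hence $\lambda\in\mathbb Q(\zeta_N)$ and $\mu=\sigma_k(\lambda)$.

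The left-hand condition in the lemma thus says that $\mu=s\lambda$ on every $V$, that is, $M'=sM$. Comparing the coefficients of $A_{g^k}$ shows that this is equivalent to the right-hand condition. ∎

**Lemma 2.** *Suppose that $q_d\mid N$ for every factor $d$ of $\Delta$. Then $\sqrt\Delta\in\mathbb Q(\zeta_N)$, and $\sigma_k(\sqrt\Delta)=\varepsilon(k)\sqrt\Delta$ for all $k\in U_N$.*

*Proof.* The assertion does not depend on which square root is chosen, and it is preserved under products. So it suffices to treat a single factor $d$. For $d=-1$ and $d=2$, it follows at once from $\sqrt{-1}=\zeta_4$ and $\sqrt2=\zeta_8+\zeta_8^{-1}$.

For $d=p^*$, put $\gamma=\sum_{a\in U_p}\left(\frac ap\right)\zeta_p^a$. Reindexing the sum gives $\sigma_k(\gamma)=\left(\frac kp\right)\gamma$. Substituting $b=ac$ gives
$$\gamma^2=\sum_{a,b\in U_p}\Big(\frac{ab}p\Big)\zeta_p^{a+b}
=\sum_{c\in U_p}\Big(\frac cp\Big)\sum_{a\in U_p}\zeta_p^{a(1+c)}
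=p\Big(\frac{-1}p\Big)-\sum_{c\in U_p}\Big(\frac cp\Big)=p^*,$$
because the inner sum is $p-1$ for $c=-1$ and is $-1$ otherwise. ∎

## 4. Proof of the theorem

For (a)–(d), $\Delta$ is admissible, so both lemmas apply with $N=n$. In (a)–(c), write $M=M_f$ with $f=\mathbf 1_{C_1}-\mathbf 1_{C_2}$.

**(a)** By Lemma 2, an eigenvalue lies in $\mathbb Q(\sqrt\Delta)$ if and only if it is fixed by $\sigma_k$ for all $k\in H$. By Lemma 1, this holds for every eigenvalue if and only if $f(g^k)=f(g)$ for all $g\in G$ and $k\in H$. This says that $f$ is constant on $\sim_\Delta$-classes, as required.

**(b)** Suppose an eigenvalue has the form $\lambda=c\sqrt\Delta$ with $c\in\mathbb Q$. Then $c^2\Delta$ is a rational eigenvalue of the integer matrix $M^2$, so it is an integer. As $\Delta$ is square-free, $c\in\mathbb Z$.

Thus an eigenvalue $\lambda$ lies in $\mathbb Z\sqrt\Delta$ if and only if every $\sigma_k$ fixes $\lambda/\sqrt\Delta$. By Lemma 2, this means that $\sigma_k(\lambda)=\varepsilon(k)\lambda$ for all $k$. Lemma 1 now gives
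$$\boxed{\ \operatorname{Spec}(M_f)\subseteq\mathbb Z\sqrt\Delta
\iff f(g^k)=\varepsilon(k)f(g)\ \text{ for all } g\in G,\ k\in U_n.\ }\tag{$*$}$$
This argument applies to every integer-valued class function $f$.

It remains to restate $(*)$ in terms of sets. For $\Delta=1$, its right-hand side is the condition in (a). For $\Delta\ne1$, the number $\sqrt\Delta$ is irrational, so $H$ has index two by Lemma 2. The right-hand side of $(*)$ then says that $g\mapsto g^k$ preserves $C_1$ and $C_2$ when $k\in H$, and interchanges them when $k\notin H$. This implies the condition in (b), for every $k\notin H$.

Conversely, let $C_1$ be a union of $\sim_\Delta$-classes, and let $C_2=C_1^j$ for some $j\in U_n\setminus H$. Then $C_1^k$ equals $C_1$ for $k\in H$ and equals $C_2$ for $k\in jH$. In each case $C_2^k=C_1^{jk}$ is the other set, so the right-hand side of $(*)$ holds.

**(c)** Since $\sigma_{-1}$ is complex conjugation, Lemma 2 shows that $\varepsilon(-1)$ is the sign of $\Delta$. Put $k=-1$ in $(*)$.

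**(d)** An abelian group of exponent $n$ has an element $g$ of order $n$, and here $n>1$. Take
$$C_1=\{g^k:k\in H\},\qquad C_2=\{g^k:k\in U_n\setminus H\}.$$
This is a connection pair satisfying the condition in (b). Its matrix is nonzero, and is symmetric or skew-symmetric by (c), so it has a nonzero eigenvalue.

**(e)** Let $N$ be the least common multiple of $n$ and the moduli of the factors of $\Delta$. Since $\Delta$ is not admissible, some prime $\ell$ divides $N/n$. Let $q$ be the largest power of $\ell$ dividing $N$. Then $q\nmid n$, so $q=q_d$ for one factor $d$ of $\Delta$. The moduli are distinct prime powers, so those of the other factors divide $N/\ell$, as does $n$.

By the Chinese remainder theorem, choose $k\equiv1\pmod{N/q}$ such that, modulo $q$,
$$k\equiv\begin{cases}3&\text{if }q=4,\\ 5&\text{if }q=8,\\ \text{a quadratic non-residue}&\text{if }q\text{ is an odd prime.}\end{cases}$$
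In each case $k\in U_N$, $k\equiv1\pmod{N/\ell}$, and $\varepsilon_d(k)=-1$. Hence $\varepsilon(k)=-1$, while $g^k=g$ for all $g\in G$.

By Lemma 1, $\sigma_k$ fixes every eigenvalue of $M_f$. By Lemma 2, it sends $\sqrt\Delta$ to $-\sqrt\Delta$. So any eigenvalue $a+b\sqrt\Delta$ with $a,b\in\mathbb Q$ has $b=0$. ∎
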